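\documentclass[10pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{construction}[equation]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\rhobar}{\overline{\rho}}
\newcommand{\GL}{\operatorname{GL}}
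\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Spf}{\operatorname{Spf}}
\newcommand{\ini}{\operatorname{in}}

\title[Crystalline lifts over highly ramified fields]{Crystalline lifts and explicit Serre weights over highly ramified fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K/\Q_p$ be a finite extension whose ramification degree exceeds a constant depending only on $n$. For every Serre weight of $\GL_n$ we determine which semisimple mod $p$ representations of $G_K$ have a crystalline lift of the corresponding Hodge type. There is no genericity hypothesis and no condition on $p$. The answer is the ramified analogue of one conjectured by Bhatt, Gee and Kisin. The lifts are found by deforming the Eisenstein polynomial of $K$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

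\subsection{Overview}
Let $K/\Q_p$ be a finite extension with residue field $k$, residue degree $f$ and ramification degree $e$. Index its embeddings into $\overline{\Q}_p$ by pairs $ij$, where $i\in\Z/f\Z$ records the embedding of $k$ and $1\le j\le e$. Put $\eta=(n-1,\ldots,1,0)$. To the Serre weight of $\GL_n(k)$ with highest weight $(\xi_i)$ one attaches the Hodge type
\begin{equation}\label{serretype}
\mu_{i1}=\xi_i+\eta,\qquad \mu_{i2}=\cdots=\mu_{ie}=\eta .
\end{equation}
For $n=2$ these are, up to twist, the regular pseudo-Barsotti--Tate types of \cite{Bar}. For larger $n$ the weights $\mu_{i1}$ spread over an interval of length up to $(n-1)p$. Gee, Herzig and Savitt \cite{GHS} conjecture that the Serre weights of a semisimple $\rhobar:G_K\to\GL_n(\overline{\F}_p)$ are those for which $\rhobar$ has a crystalline lift of type \eqref{serretype}. This leaves the problem of deciding when such a lift exists.

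For $n=2$ the answer is Schein's recipe \cite{Sch,GLS15}. For unramified $K$ and sufficiently generic $\rhobar$ it is Herzig's \cite{Her,LLHLM}. For ramified $K$ and generic $\rhobar$, a recipe is proposed in \cite{Ext} and its elimination half is proved. Without genericity, Bhatt, Gee and Kisin \cite{BGK} give a necessary condition when $K$ is unramified, and conjecture that it is sufficient for the types \eqref{serretype}. Over ramified fields there are also the Breuil--M\'ezard identities in small weight of \cite{B24,PY}, and the three-dimensional results of \cite{BLL}, where the set of weights is not made explicit.

We solve the problem completely once $e$ is large in terms of $n$. The answer uses the following notions. Write $|\nu|$ for the sum of the entries of $\nu\in\Z^n$, and $x_+=\max(x,0)$.

\begin{definition}\label{introdef}
Let $\lambda,\mu\in\Z^n$ satisfy $|\lambda|=|\mu|$. Their entries need not be ordered.
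\begin{enumerate}
\item We write $\lambda\le\mu$ if $\sum_l(\lambda_l-s)_+\le\sum_l(\mu_l-s)_+$ for all $s\in\Z$. Equivalently, $\lambda$ lies in the convex hull of $S_n\mu$.
\item We write $\lambda\preceq\mu$ if
$$
\sum_l\Big\lceil\frac{\lambda_l-s}{p}\Big\rceil_+\le\sum_l\Big\lceil\frac{\mu_l-s}{p}\Big\rceil_+\qquad\text{for all }s\in\Z .
$$
\item For $w\in S_n^f$ and $\kappa\in(\Z^n)^f$, let $\tau(w,\kappa)$ be the restriction to inertia of the tame representation whose \'etale $\varphi$-module has Frobenius matrices $w_iu^{\kappa_i}$ (see Section~\ref{tame}).
\end{enumerate}
\end{definition}

The inequalities in (2) are the rank conditions describing closures of $\GL_n(\overline{\F}_p[[u^p]])$-orbits in the affine Grassmannian. So $\preceq$ is the strong linkage order $\uparrow$ of \cite{BGK}, although we shall only use the inequalities.

\begin{theorem}\label{thmA}
For each $n$ there is an integer $e_0(n)$ with the following property. Let $p$ be any prime, suppose $e\ge e_0(n)$, and let $\mu$ be the Hodge type \eqref{serretype} of any Serre weight. Then a semisimple $\rhobar:G_K\to\GL_n(\overline{\F}_p)$ has a crystalline lift of Hodge type $\mu$ if and only if
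$$
\rhobar|_{I_K}\cong\tau(w,\lambda+\nu)
$$
for some $w$, $\lambda$, $\nu$ with $\lambda_i\preceq\mu_{i1}$ and $\nu_i\le(e-1)\eta$ for all $i$.
\end{theorem}

The point is that $e_0(n)$ is independent of $p$. When $e$ is much larger than $p$ the condition only constrains the determinant, and the theorem is elementary. When $p$ is much larger than $e$ it excludes most $\rhobar$. The non-elementary range is covered by a more general statement.

\begin{theorem}\label{thmB}
For all $n,h\ge1$ there is an integer $e_0(n,h)$ with the following property. Suppose $e_0(n,h)\le e\le hp$, and let $\mu$ be a regular Hodge type with $\mu_{i1}\subset[0,hp]$ and $\mu_{ij}\subset[0,h]$ for $j\ge2$. Then a semisimple $\rhobar:G_K\to\GL_n(\overline{\F}_p)$ has a crystalline lift of Hodge type $\mu$ if and only if
\begin{equation}\label{cond}
\rhobar|_{I_K}\cong\tau(w,\lambda+\nu),\qquad \lambda_i\preceq\mu_{i1},\qquad \nu_i\le\sum_{j\ge2}\mu_{ij}
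\end{equation}
for some $w$, $\lambda$, $\nu$.
\end{theorem}

These Hodge types satisfy the pseudo-Barsotti--Tate bounds multiplied by $h$. They need not be $p$-restricted. Over $\Q_p$, by contrast, linkage is not sufficient for general weights \cite{BGK}.

There are two limitations. The results are local: we compute the set of weights predicted in \cite{GHS}, but do not prove that these weights are automorphic. Also, ramification is used in an essential way, so the conjecture of \cite{BGK} itself, which concerns $e=1$, is not settled here. The constants $e_0$ are effective but large.

\subsection{Method}
Necessity of \eqref{cond} holds for every $K$ and is proved in Section~\ref{linkage}. The main problem is to produce lifts. Sums of induced characters do not give enough of them, and without genericity there is no usable local model.

By \cite{Kis06}, a Breuil--Kisin module comes from a crystalline representation when a certain connection has simple poles at the roots of the Eisenstein polynomial $E(u)$. We call these roots the \emph{legs}. The condition still makes sense when the legs are moved. We let $E(u)$ vary over a base $\Lambda$ while keeping it fixed modulo $u^r$, where $r$ depends only on $n$ and $h$. In characteristic zero the resulting modules have no relation to $G_K$. We show that their reductions nevertheless define points of the reduced Emerton--Gee stack of $K$. The dimension of that stack then forces the family to be equidimensional over $\Lambda$. It follows that a suitable lift of $\rhobar$ for one position of the legs yields a lift for the true position (Theorem~\ref{main}).

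We then choose a convenient position. We place $r$ legs on a small circle and the others close to the boundary of the unit disc, where they barely interact. The filtrations at the $r$ inner legs become free parameters, and they control the horizontal sections near the leg of large weight. This lets us degenerate that leg to any $\lambda_i\preceq\mu_{i1}$ by solving a linear equation.

Varying the position of a leg is familiar from the local models of \cite{LLHLM,B24}. Recovering a $G_K$-action from a truncated connection is done in \cite{BLL} for weights in $[0,p-1]$. Here the legs vary over a Galois deformation ring, and ramification replaces the bound on the weights.

\section{Notation}

\subsection{General conventions}
Fix a uniformiser $\pi$ of $K$, with minimal polynomial $E(u)=u^e+pg(u)$ over $W(k)$. Thus $g(0)$ is a unit. Fix compatible $p$-power roots of $\pi$ in a completed algebraic closure $C$. They generate a field $K_\infty$ and give an embedding $W(k)[[u]]\to A_{\inf}=W(\cO_{C^\flat})$. If $p=2$, choose $\pi$ as in \cite[2.1]{Wang}. For $\sigma\in G_K$ put $\epsilon_\sigma=\sigma(u)/u\in\cO_{C^\flat}$. The ideal $E(u)A_{\inf}$ contains $[\epsilon_\sigma]-1$.

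The valuation $v$ is normalised by $v(p)=1$. For a matrix of analytic functions on a disc or circle, $v$ denotes the infimum of the valuations of all values of its entries. We set $N=n(n-1)/2$ and $d=n^2+efN$.

\subsection{Coefficients}
Let $L/\Q_p$ be a finite extension with ring of integers $\cO$, uniformiser $\varpi$ and residue field $\F$. We enlarge $L$ whenever convenient. Number the embeddings $\iota_i:W(k)\to\cO$ so that $\iota_i\circ\varphi=\iota_{i-1}$. Write $E_i=u^e+pg_i=\prod_j(u-\pi_{ij})$ for $\iota_i(E)$.

A $\varphi$-module over $W(k)[[u]]\otimes\cO$ is a tuple of $\cO[[u]]$-modules $\fM_i$ with maps $\varphi^*\fM_{i-1}\to\fM_i$, where $\varphi(u)=u^p$. Given bases $\mathbf b_i$, its \emph{Frobenius matrices} are defined by $\varphi(\mathbf b_{i-1})=\mathbf b_iA_i$. We often omit the index $i$. Then $\varphi(X)$ denotes the tuple with $i$-th entry $X_{i-1}(u^p)$. We write $D(V)$ for the covariant \'etale $\varphi$-module of a representation $V$ of $G_{K_\infty}$.

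\subsection{Hodge types}
A Hodge type is a tuple of decreasing vectors $\mu_{ij}\in\Z^n$. It is \emph{regular} if they are strictly decreasing. The cyclotomic character has weight $-1$.

For $x\in\Z$ we have $\sum_{s=0}^{p-1}\lceil(x-s)/p\rceil=x$, and likewise for positive parts. Hence $\lambda\preceq\mu$ implies $\lambda\le\mu$, and also
\begin{equation}\label{ceil}
\lceil(\lambda-s)/p\rceil\le\lceil(\mu-s)/p\rceil\qquad\text{for all }s\in\Z,
\end{equation}
where the ceiling is taken entrywise and $\le$ is as in Definition~\ref{introdef}.

\subsection{Tame representations}\label{tame}
The groups $G_K$ and $G_{K_\infty}$ have the same tame quotient, and so the same semisimple mod $p$ representations. Let $\rhobar$ be semisimple, with a chosen decomposition into absolutely irreducible summands. Then $D(\rhobar)$ lies in $\rhobar\otimes\overline k((u^{1/M}))$ for some $M$ prime to $p$, and it is graded by the exponent of $u$. A \emph{monomial} is a non-zero homogeneous element of the $i$-th component of a single summand. Its degree lies in $\Z_{(p)}$, and $\varphi$ multiplies degrees by $p$. Within one component of one summand, a monomial is determined up to a scalar by its degree. In bases of monomials the Frobenius matrices therefore have the form $\dot w_iu^{\kappa_i}$, where $\dot w_i\in\GL_n(\F)$ is a monomial matrix with underlying permutation $w_i$.

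Conversely, such matrices define a tame representation. The rules $\deg u=1$ and $\deg\varphi(x)=p\deg x$ determine the degrees of the basis vectors. Knowing the multiset of these degrees modulo $\Z$, for $i=0$, is equivalent to knowing the restriction to inertia, which is $\tau(w,\kappa)$. Two irreducible representations with the same restriction to inertia differ by an unramified twist.

\subsection{Crystalline representations}\label{crys}
Let $A_i\in\Mat_n(\cO[[u]])$ have $\det A_i(0)\ne0$. There are unique $Y_i\in1+u\Mat_n(L[[u]])$ with
\begin{equation}\label{frame}
A\,\varphi(Y)=Y\,A(0),
\end{equation}
and they converge on the open unit disc. We call $Y$ the \emph{horizontal frame}. The matrix $\Omega=-Y'Y^{-1}$ is the unique solution in $\Mat_n(L[[u]])$ of
\begin{equation}\label{conn}
\Omega A+A'=pu^{p-1}A\,\varphi(\Omega).
\end{equation}
We use the following results.

\begin{enumerate}
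\item[(K)] \cite[1.2.15, 1.3.10, 1.3.15, 2.1.5]. Suppose each $A_i$ is invertible over $\cO[[u]][1/E_i]$, and each $\Omega_i$ has at most simple poles at the roots of $E_i$. After inverting $p$, the associated representation of $G_{K_\infty}$ extends to a crystalline representation of $G_K$. If $\mu$ is its Hodge type, the residue of $\Omega_i$ at $\pi_{ij}$ has eigenvalues $-\mu_{ij}$.
\item[(G)] \cite{GLS}, \cite{Wang}, \cite[2.1.12]{B19}. Let $\fM$ be the Breuil--Kisin module of a $G_K$-stable lattice in a crystalline representation, and let $\epsilon$ generate $\Z_p(1)$. Then $(\sigma-1)\fM\subset\fM\otimes u\varphi^{-1}([\epsilon]-1)A_{\inf}$ for all $\sigma\in G_K$.
\item[(EG1)] \cite[2.7.8, 3.6.3, 6.5.1]{EG}. Over finite type $\F$-algebras, the Emerton--Gee stack $\cX$ classifies rank $n$ \'etale $(\varphi,G_K)$-modules over $C^\flat$. Its reduction $\cX_{\rm red}$ is an algebraic stack of dimension $efN$. Framed deformation rings $R^\square$ are versal for $\cX$, of relative dimension $n^2$. Hence the quotient of $R^\square$ corresponding to $\cX_{\rm red}$ has dimension at most $d$.
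\item[(EG2)] \cite[4.8.12]{EG}. The representations having a crystalline lift of Hodge type $\mu$ are the $\overline{\F}_p$-points of a closed substack of $\cX$.
\end{enumerate}

Suppose that in (K) the reduction of $A$ defines $D(\rhobar)$ with $\rhobar$ semisimple. Then the crystalline representation has semisimplified reduction $\rhobar$. After enlarging $L$, it therefore contains a $G_K$-stable lattice lifting $\rhobar$.

\section{Moduli of Breuil--Kisin modules with moving legs}\label{moduli}

\subsection{Basic definitions}\label{basic}
Fix $n$ and $h$. Constants implied by $O(\cdot)$ depend only on $n$ and $h$. Choose a small rational $\beta>0$ in terms of $n$ and $h$, then an integer $r$ large in terms of $\beta$, and finally $e_0(n,h)$ large in terms of $r$. Until the end of Section~\ref{construct}, $K$ and $\mu$ are as in Theorem~\ref{thmB}. Since $e\le hp$, the prime $p$ is also large in terms of $r$. Put
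$$
m=e-r,\qquad H=hp+he,\qquad \delta_0=\frac4{pr},
$$
and fix $a\in\cO$ with $v(a)=\delta_0$. As $H=O(p)$, we may assume
\begin{equation}\label{sizes}
6H\le pr,\qquad 2r\le\min(e,p),\qquad 4e\delta_0\le1 .
\end{equation}
Assume that, for each $i$, the vectors $\mu_{ij}$ with $j>m$ all equal one vector $\zeta_i$. Lemma~\ref{decompose} will arrange this.

Let $\Pi\subset\mathbb R^{fm}$ be the open polytope
$$
x_{ij}>\delta_0,\qquad \sum_{j=1}^m x_{ij}+(r-1)x_{il}<1-\delta_0\qquad(1\le j,l\le m).
$$
It contains the point with all coordinates $1/e$, and the point with all coordinates $2\delta_0$. In $L[z_{ij}^{\pm1}]$, take the $\cO$-span of those Laurent monomials in $\varpi$ and the $z_{ij}$ whose valuation is non-negative whenever $(v(z_{ij}))\in\Pi$. This is a normal, finitely generated toric $\cO$-algebra \cite[IV.3]{KKMS}. Let $\Lambda$ be its completion at the maximal ideal generated by the monomials other than $1$. By excellence, $\Lambda$ is a domain of dimension $1+fm$. Every $z\in\cO^{fm}$ with valuations in $\Pi$ defines a map $\Lambda\to\cO$.

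Let $Q_i$ be the monic polynomial of degree $r$ for which
$$
E_{z,i}:=Q_i\prod_{j=1}^m(u-z_{ij})\equiv E_i \bmod u^r .
$$
For $l<r$, the coefficient of $u^l$ in $Q_i$ is an $\cO$-combination of monomials of valuation at least
\begin{equation}\label{Qcoeff}
1-\sum_jv(z_{ij})-l\max_jv(z_{ij})>(r-l)\delta_0 .
\end{equation}
Thus $a^{-r}Q_i(au)$ and $a^{-e}E_{z,i}(au)$ lie in $\Lambda[u]$, and
\begin{equation}\label{Ez}
E_{z,i}\in pg_i+u^r\Lambda[u].
\end{equation}
At the point $z_{ij}=\pi_{ij}$ we have $E_z=E$. Set $P_i=(u-z_{i1})^{hp}E_{z,i}^h$. This has degree $H$ and is congruent to $u^H$ modulo $a$.

\begin{definition}
A \emph{Breuil--Kisin module} over a $\Lambda$-algebra $B$ is a tuple of rank $n$ projective $B[[u]]$-modules $\fM_i$, with maps $\varphi^*\fM_{i-1}\to\fM_i$ whose cokernels are killed by $P_i$.
\end{definition}

\subsection{A variant of a construction of Kisin}
Fix a semisimple $\rhobar$ over $\F$. Say that a finite length $\Lambda$-module $V$ with an action of $G_{K_\infty}$ has \emph{height $\le P$} if $D(V)=\fN[1/u]$ for a finitely generated submodule $\fN$ with $P\fN\subset\varphi^*\fN\subset\fN$. This property passes to submodules, quotients and finite direct sums. Assume that $\rhobar$ has it. Then the framed deformations of $\rhobar|_{G_{K_\infty}}$ of height $\le P$ are pro-represented by a complete local $\Lambda$-algebra $R$.

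The ring $R$ is Noetherian, by the argument of \cite{Kim}. Indeed, for a deformation over the dual numbers of $\F$, the module $\fN$ is an extension of two lattices of height $\le u^H$ in $D(\rhobar)$, and there are finitely many such lattices. Given these, the extension is described by an integral matrix, and matrices divisible by a large power of $u$ are coboundaries. So the tangent space is finite.

As in \cite[1.3, 1.5.1]{Kis08}, there is a projective $R$-scheme $\cL$ whose points in an $R/\fm_R^j$-algebra $B$ are the Breuil--Kisin modules over $B$ that are lattices in the base change of the universal \'etale $\varphi$-module. That construction uses only that the polynomial bounding the height is monic and is congruent to a power of $u$ modulo $\fm_R$.

\subsection{The monodromy locus}
Let $\Spf B$ be an affine open of the $\fm_R$-adic completion of $\cL$ on which the $\fM_i$ are free, with Frobenius matrices $A$. Using $p$-adic completions, put
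$$
\cO_B=B\langle u/a\rangle[1/p]\ \subset\ \cO_B'=B\langle u/a^p\rangle[1/p].
$$
Then $\varphi(\cO_B')\subset\cO_B$. By \eqref{Ez} and $v(a^{pr})=4$, the polynomial $E_z$ is a unit in $\cO_B'$. So $A$ is invertible over $\cO_B'$. The operator $X\mapsto pu^{p-1}A\varphi(X)A^{-1}$ sends $u^j\Mat_n(\cO'_B)$ into $u^{pj+p-1}\Mat_n(\cO'_B)$, and its norm there tends to $0$ as $j\to\infty$. Hence \eqref{conn} has a unique solution $\Omega$ over $\cO_B'$. The equation shows that $P\Omega$ has entries in $\cO_B$. Consider the following conditions.
\begin{enumerate}
\item[(M1)] The matrix $\Theta=E_z\Omega$ has entries in $\cO_B$.
\item[(M2)] The characteristic polynomial of $\Theta_i$ is congruent to that of $-E_{z,i}'\operatorname{diag}(\mu_{ij})$ modulo $u-z_{ij}$ for $j\le m$, and to that of $-E'_{z,i}\operatorname{diag}(\zeta_i)$ modulo $Q_i$.
\end{enumerate}
Since $\cO_B/P_i$ is finite free over $B[1/p]$, these conditions define a closed subscheme of $\Spec B[1/p]$. It is independent of the bases and compatible with base change. Its closures in the various $\Spec B$ glue, and algebraise to an $\cO$-flat closed subscheme $Z\subset\cL$.

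\begin{definition}\label{admissible}
Let $z\in\cO^{fm}$ have valuations in $\Pi$. The \emph{legs} of index $i$ are the roots $y$ of $E_{z,i}$. Put $\mu_y=\mu_{ij}$ if $y=z_{ij}$, and $\mu_y=\zeta_i$ if $y$ is a root of $Q_i$. A Breuil--Kisin module over $\cO$, viewed as a $\Lambda$-algebra through $z$, is \emph{admissible} if for each $i$:
\begin{enumerate}
\item the legs are distinct and lie in $\cO$, and no $p$ of them have the same $p$-th power;
\item at each leg $y$ we have $Y_i\in\GL_n(L[[t]])\,t^{\mu_y}\GL_n(L)$, where $t=u-y$.
\end{enumerate}
\end{definition}

When the legs are distinct, (2) implies (M1) and (M2). The same holds over any Artin $L$-algebra.

Let $\chi$ be the mod $p$ character whose $\varphi$-module has Frobenius $\varphi(g)^{-1}u^{e+p-1}$. Call $\rhobar=\bigoplus\rhobar_j$, with each $\rhobar_j$ absolutely irreducible, \emph{separated} if $\rhobar_j\not\cong\rhobar_{j'}\otimes\chi$ for $j\neq j'$. This plays the role of cyclotomic-freeness in \cite{Bar}. It will be removed in Section~\ref{apps}.

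\begin{theorem}[Moving the legs]\label{main}
Suppose that $\rhobar$ is separated, and that $D(\rhobar)\cong(\fM/\varpi)[1/u]$ for some admissible $\fM$. Then $\rhobar$ has a crystalline lift of Hodge type $\mu$.
\end{theorem}

\begin{proof}[Proof granting Sections~\ref{closed} and~\ref{tangent}]
The image of $Z$ in $\Spec R$ is closed. By Proposition~\ref{lower} it has an irreducible component $\Spec R_1$ with $\dim R_1\ge d+\dim\Lambda$. By Proposition~\ref{upper} we have $\dim R_1/\fm_\Lambda R_1\le d$. So there is a finite map $\Lambda[[x_1,\ldots,x_d]]\to R_1$. Its source is a domain of dimension $d+\dim\Lambda$, so the map is injective. Thus $\Spec R_1\to\Spec\Lambda$ is surjective.

In particular $Z[1/p]$ has a non-empty fibre over $z_{ij}=\pi_{ij}$. A closed point of this fibre is defined over a finite extension of $L$, and by properness it extends to the ring of integers. Now apply (K), using (M1) and (M2).
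\end{proof}

\section{The closed fibre}\label{closed}

In this section $\rhobar$ is separated.

\subsection{Integrality of the connection}

\begin{lemma}\label{rigid}
Let $A$ be the Frobenius matrices of a lattice in $D(\rhobar)$, over a finite extension of $\F$. If an integral matrix $X$ satisfies $X=\varphi(g)^{-1}u^{e+p-1}A\varphi(X)A^{-1}$, then $X=0$.
\end{lemma}

\begin{proof}
Such an $X$ is a morphism $D(\rhobar)\to D(\rhobar\otimes\chi)$. As $\rhobar$ is separated, $X$ preserves each $D(\rhobar_j)$ and is zero or bijective on it. In the second case the $u$-adic valuations $o_i$ of its determinants satisfy $o_i=po_{i-1}+(e+p-1)\dim\rhobar_j$. So they are negative, which is impossible because $X$ preserves a lattice.
\end{proof}

\begin{proposition}\label{integral}
Let $\Spf B$ be an affine open of the completion of $Z$ on which the $\fM_i$ are free. Then $\Theta\bmod u^{2H}$ has coefficients in $B$. Over $B/\fm_\Lambda B$ we have
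\begin{equation}\label{modp}
\Theta A+u^eA'\equiv\varphi(g)^{-1}u^{e+p-1}A\,\varphi(\Theta)\mod u^{2H}.
\end{equation}
\end{proposition}

\begin{proof}
Let $\cA_j=B[u]+u^jB\langle u/a\rangle$. This ring contains $B[[u]]$, and it satisfies $\cA_j[1/p]=\cO_B$ and $u^{j+1}B\langle u/a\rangle\subset\varpi\cA_j$. We need two facts about it.

First, $a^{-H}P$ is a monic polynomial in $u/a$. Dividing by it gives $u^HB\langle u/a\rangle\subset PB\langle u/a\rangle+B[u]$. Hence division by $P$ sends $\cA_{3H}$ to quotients in $\cA_{2H}$ and remainders in $B[u]$.

Second, $u^{pr}/p\in\varpi\cA_{3H}$, because $v(a^{pr-3H})\ge2$. So, by \eqref{Ez}, the element $c=p/\varphi(E_z)$ is congruent to $\varphi(g)^{-1}$ modulo $\varpi\cA_{3H}$.

Put $A^*=PA^{-1}$, which is integral. Equation \eqref{conn} becomes
\begin{equation}\label{Ptheta}
P\Theta=-E_zA'A^*+cE_zu^{p-1}A\varphi(\Theta)A^*.
\end{equation}
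Write $[X]$ for the part of a power series $X$ in degrees $<2H$. For a tuple $X$ of matrices over $B[u]$ of degree $<2H$, let $\Psi(X)$ be the part of $\varphi(g)^{-1}E_zu^{p-1}A\varphi(X)A^*$ in degrees $\le3H$. Let $\operatorname{quo}\Psi(X)$ and $\operatorname{rem}\Psi(X)$ be its quotient and remainder on division by $P$. We claim that the map of finite free $B$-modules
\begin{equation}\label{linmap}
X\longmapsto\big(\operatorname{rem}\Psi(X),\ [\operatorname{quo}\Psi(X)]-X\big)
\end{equation}
is split injective. It suffices to check injectivity at the closed points of $\Spec B$, and these lie over $\fm_R$. At such a point, an element $X$ of the kernel satisfies $X\equiv\varphi(g)^{-1}u^{e+p-1}A\varphi(X)A^{-1}\bmod u^{2H}$. The operator on the right is $u$-adically contracting on $u^{2H}\Mat_n$. So $X$ is congruent modulo $u^{2H}$ to an exact fixed point, and $X=0$ by Lemma~\ref{rigid}. This proves the claim.

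Let $s\ge0$ be minimal such that $\Theta^*=\varpi^s\Theta$ has entries in $\cA_{2H}$, and suppose $s>0$. We have $\varphi(\Theta^*)\equiv\varphi([\Theta^*])$ modulo $\varpi\cA_{3H}$. So \eqref{Ptheta} gives $P\Theta^*\equiv\Psi([\Theta^*])$ modulo $\varpi\cA_{3H}$. Dividing by $P$ gives
$$
\operatorname{rem}\Psi([\Theta^*])\equiv0\bmod\varpi,\qquad \Theta^*\equiv\operatorname{quo}\Psi([\Theta^*])\bmod\varpi\cA_{2H}.
$$
Thus $[\Theta^*]$ is in the kernel of \eqref{linmap} modulo $\varpi$, and so is divisible by $\varpi$. The second congruence now contradicts the minimality of $s$. Hence $s=0$. Finally, \eqref{modp} is the reduction of $\Theta A+E_zA'=cE_zu^{p-1}A\varphi(\Theta)$.
\end{proof}

\subsection{Recovering a Galois action}

\begin{proposition}\label{action}
Let $B$ be a finite type $\F$-algebra. Let $\fM$ be a free $\varphi$-module over $B[[u]]$, with bases $\mathbf b$ and Frobenius matrices $A$ such that $A$ and $u^HA^{-1}$ are integral. Let $\Theta$ be an integral solution of \eqref{modp}. Then the action of $G_{K_\infty}$ on $\fM\widehat\otimes\cO_{C^\flat}$ extends to a continuous semilinear action of $G_K$ commuting with $\varphi$. The extension is compatible with base change, and depends only on the endomorphism $\Theta$ of $\fM/u^r$.
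\end{proposition}

\begin{proof}
Iterating $\Theta\mapsto(\varphi(g)^{-1}u^{e+p-1}A\varphi(\Theta)-u^eA')A^{-1}$ does not change $\Theta$ modulo $u^H$, and converges. So we may assume that \eqref{modp} is an equality.

Let $\exp$ and $\log(1+\cdot)$ denote the usual series truncated to degrees $<p$. Put $\ell_\sigma=\log\epsilon_\sigma\in u^e\cO_{C^\flat}$. We first show that
\begin{equation}\label{ell}
\varphi(\ell_\sigma/u^e)\equiv\varphi(g)^{-1}\ell_\sigma\mod u^{ep}.
\end{equation}
Work in the $p$-torsion free ring $A_{\inf}/E^p$, and let $\tilde\ell=\log[\epsilon_\sigma]\in EA_{\inf}$. There $([\epsilon_\sigma]-1)^p=0$, so $\varphi(\tilde\ell)=p\tilde\ell$. Also $u^{ep}=(E-pg)^p$ is divisible by $p^2$, so $\varphi(E)\equiv p\varphi(g)\bmod p^2$. Dividing $\varphi(\tilde\ell/E)\varphi(E)=p\tilde\ell$ by $p$ and reducing modulo $p$ gives \eqref{ell}.

Set $C^0_\sigma=\exp(\ell_\sigma u^{1-e}\Theta)$. We claim that
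\begin{equation}\label{approx}
C_\sigma^0\equiv A\,\varphi(C^0_\sigma)\,\sigma(A)^{-1}\mod u^r .
\end{equation}
Let $\partial$ be the derivation of $\fM[1/u]$ over $u\frac d{du}$ with $\partial(\mathbf b)=\mathbf b\,u^{1-e}\Theta$. Put $T=\sum_{j<p}\ell_\sigma^j\partial^j/j!$. In the matrix of $\partial^j$, the terms involving a derivative have poles of order at most $(j-1)(e-1)$. Hence $T(\mathbf b)\equiv\mathbf bC^0_\sigma\bmod u^e$.

By \eqref{modp} we have $\partial(\mathbf bA)=\mathbf bA\cdot\varphi(g)^{-1}u^p\varphi(\Theta)$, and the last factor has derivative zero. Together with \eqref{ell} this gives
$$
T(\mathbf bA)=\mathbf bA\exp\big(\ell_\sigma\varphi(g)^{-1}u^p\varphi(\Theta)\big)\equiv\mathbf bA\,\varphi(C_\sigma^0)\mod u^{ep}.
$$
Modulo $u^{ep-H}$, the operator $T$ agrees with $\sigma$ on $u^{-H}B[[u]]$. Since $\partial$ preserves the lattice spanned by $\mathbf bA$, the Leibniz rule gives $T(\mathbf b)\equiv T(\mathbf bA)\sigma(A)^{-1}\bmod u^{ep-H}$. This proves \eqref{approx}.

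As $pr-H>r$, the map $X\mapsto A\varphi(X)\sigma(A)^{-1}$ has a unique fixed point $C_\sigma\equiv C^0_\sigma\bmod u^r$. It is continuous in $\sigma$, and it is $1$ on $G_{K_\infty}$. Modulo $u^e$, the map $\sigma\mapsto\ell_\sigma u^{1-e}$ is an additive cocycle and $G_K$ fixes $\Theta$. So $C_\sigma^0$ is a cocycle modulo $u^r$, and by uniqueness $C_\sigma$ is a cocycle. Put $\sigma(\mathbf b)=\mathbf bC_\sigma$. The last assertion also follows from uniqueness.
\end{proof}

\subsection{The upper bound}

\begin{proposition}\label{upper}
The image of $Z\otimes_\Lambda\F$ in $\Spec R$ has dimension at most $d$.
\end{proposition}

\begin{proof}
Let $Z_0=(Z\otimes_\Lambda\F)_{\rm red}$. The ring $\Gamma(Z_0,\cO_{Z_0})$ is finite over $R$. It suffices to bound the dimension of each of its local factors $S$.

Let $\Spf B$ be a small affine open of the completion of $Z_0$. By excellence $B$ is reduced. Proposition~\ref{integral} gives a pair $(A,\Theta)$ over $B$ satisfying \eqref{modp}. Changing $A$ modulo a high power of $u$ amounts to a change of basis close to the identity. So we may assume that $(A,\Theta)$ is defined over a finitely generated subalgebra $B_0\subset B$. By Proposition~\ref{action} and (EG1) we obtain a map $\Spec B_0\to\cX$. It factors through $\cX_{\rm red}$ because $B_0$ is reduced.

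Take $\varphi$-invariants over each $B/\fm_R^jB$. This extends the universal representation of $G_{K_\infty}$ to a continuous map $G_K\to\GL_n(B)$. A change of basis acts on $\Theta\bmod u^e$ by conjugation, so these extensions glue. By the theorem on formal functions they give a representation $G_K\to\GL_n(S)$. Let $R^\square\to S$ be the corresponding map from the framed deformation ring of its reduction.

This map is finite, because $S$ is finite over $R/\fm_\Lambda R$, which is topologically generated by matrix entries of elements of $G_{K_\infty}$. Every Artin local point of the completion of $Z_0$ gives a point of $\cX_{\rm red}$, and such points separate the elements of $S$. So the map factors through the quotient of $R^\square$ in (EG1), and $\dim S\le d$.
\end{proof}

\section{Tangent spaces}\label{tangent}

Fix an admissible $\fM$ with reduction $\rhobar$, lying over a point $z$, with Frobenius matrices $A$. Let $\cE=\prod_i\operatorname{End}(\fM_i)$, and write $\Phi(X)=A\varphi(X)A^{-1}$. Then $P\Phi(\cE)\subset\cE$. Let $\widehat\cE$ be the $p$-adic completion of $\cE[1/u]$.

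\subsection{Full faithfulness}

\begin{lemma}\label{ff}
If $X\in\widehat\cE[1/p]$ and $\Phi(X)-X\in P^{-1}\cE[1/p]$, then $X\in\cE[1/p]$.
\end{lemma}

\begin{proof}
After scaling, $X\in\widehat\cE$ and the module $\cE_1=\cE+\prod_i\cO[[u]]X_i$ is stable under $P\Phi$. Its saturation $\cE_2=\widehat\cE\cap\cE_1[1/p]$ is a union of finitely generated $P\Phi$-stable modules. Modulo $\varpi$, the elements of such a module have poles of order bounded independently of the module. Otherwise, iterating $u^H\Phi$ would produce poles of unbounded order. So $\cE_2/\varpi$ is a lattice in $\widehat\cE/\varpi$. As $\cE_2$ is $\varpi$-adically separated, each of its components is generated by $n^2$ elements. Hence $X$ has entries in the fraction field of $\cO[[u]]$, and it has finitely many poles in the open unit disc.

A pole of $X_{i-1}$ at $0$ would give a pole of $X_i$ at $0$ of $p$ times the order, which is impossible. Suppose $y\ne0$ is a pole of $X_{i-1}$, with $|y|$ maximal over all indices. By Definition~\ref{admissible}(1), some $p$-th root $y'$ of $y$ is not a leg of index $i$. Then $\Phi(X)_i$ has a pole at $y'$, and hence so does $X_i$. This contradicts maximality.
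\end{proof}

\subsection{The lower bound}

\begin{proposition}\label{lower}
The image of $Z$ in $\Spec R$ has dimension at least $d+\dim\Lambda$.
\end{proposition}

\begin{proof}
For an Artin local $L$-algebra $B$ with residue field $L$, let $\mathcal G(B)$ be the set of isomorphism classes of the following data:
\begin{itemize}
\item a lift of $z$ to $B$, which determines lifts of all the legs;
\item a lift of $A$ to $\cO[[u]]\otimes_\cO B$ which lies in $\GL_n(B[[t]])t^{\mu_y}\GL_n(B[[t]])$ at each leg $y$;
\item a lift of the basis of the associated representation of $G_{K_\infty}$.
\end{itemize}
As in \cite[2.3]{KisFF}, such data descend to a Breuil--Kisin module over a finite $\cO$-subalgebra of $B$. This defines the associated representation, and it gives a $B$-point of $\cL$. The functor $\mathcal G$ is formally smooth: lift $A$ at each leg separately, and apply the Chinese remainder theorem modulo a high power of $E_z$.

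We compute its tangent space. Put $d_y=\sum_{l<l'}(\mu_{y,l}-\mu_{y,l'})$ and
$$
\cE^+=P^{-1}\cE\cap(\cE+A\cE A^{-1})[1/p].
$$
Then $\cE^+/\cE$ is free over $\cO$ of rank $\sum_yd_y$, the sum being over all $ef$ legs. With $z$ fixed, the first order deformations of $A$ are the $(1+\varepsilon X)A$ with $X\in\cE^+[1/p]$. So they are controlled by the complex $\Phi-1:\cE\to\cE^+$.

Modulo $\varpi$, both terms are lattices in $\widehat\cE/\varpi$, and $\Phi-1$ is bijective on $u^H\cE/\varpi$. As the terms are $\varpi$-adically complete and flat, the complex is perfect over $\cO$, with $\dim H^1[1/p]-\dim H^0[1/p]=\sum_yd_y$. Taking the framing and $z$ into account, the tangent space of $\mathcal G$ has dimension
$$
d'=fm+n^2+\sum_yd_y .
$$
Let $\mathfrak p\in\Spec R[1/p]$ be the image of $\fM$. By Lemma~\ref{ff} this tangent space injects into that of $\widehat R_{\mathfrak p}$. By smoothness there is a formal point of $\mathcal G$ over $S=L[[x_1,\ldots,x_{d'}]]$ which is bijective on tangent spaces. The resulting map $\widehat R_{\mathfrak p}\to S$ is surjective.

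At a leg $y$ the matrix $\varphi(Y)$ is invertible, since $A$ is invertible on the disc $v(u)\ge p\delta_0$. By \eqref{frame}, the coset $\GL_n(S[[t]])Y$ is therefore a point of the smooth $d_y$-dimensional orbit of $t^{\mu_y}$ in the affine Grassmannian. Condition (2) of Definition~\ref{admissible} asks that it lie in the $\GL_n$-orbit of $t^{\mu_y}$. As $\mu$ is regular, this is a smooth closed subvariety of dimension $N$. So the condition is given by $d_y-N$ equations.

Imposing it at every leg gives a quotient of $S$ of dimension at least $fm+d$, all of whose Artin quotients are points of $Z$. The image of $Z$ therefore has dimension at least $fm+d$ locally at $\mathfrak p$. As $\mathfrak p\neq\fm_R$, the image has dimension at least $fm+d+1$.
\end{proof}

\section{Constructing admissible modules}\label{construct}

This section proves the following.

\begin{proposition}\label{exists}
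Let $\lambda_i\preceq\mu_{i1}$, $\nu_i\le\sum_{j\ge2}\mu_{ij}$ and $\overline G_i\in\GL_n(\F[[u]])$. After renumbering the indices $j\ge2$ for each $i$, the assumption of Section~\ref{basic} holds, and there is an admissible module whose reduction has Frobenius matrices $\overline G_iu^{\lambda_i+\nu_i}$.
\end{proposition}

\subsection{Placing the legs}
A permutation of the entries of $\lambda_i$ and $\nu_i$ can be absorbed by permuting the basis $\mathbf b_{i-1}$ and changing $\overline G$.

\begin{lemma}\label{decompose}
Fix $i$. After such a permutation and a renumbering, $\mu_{ij}=\zeta_i$ for all $j>m$, and
$$
\nu_i=r\zeta_i+\sum_J\lambda_J .
$$
Here $J$ runs over a partition of $\{2,\ldots,m\}$ into blocks of two kinds:
\begin{enumerate}
\item singletons $\{j\}$, with $\lambda_J\in S_n\mu_{ij}$;
\item pairs $\{j,j'\}$, with $\mu_{ij}=\mu_{ij'}=\zeta_i$ and $\lambda_J=2\zeta_i-\alpha$ for a simple root $\alpha$.
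\end{enumerate}
\end{lemma}

\begin{proof}
The convex hull of $S_n\sum_j\mu_{ij}$ is the Minkowski sum of the convex hulls of the $S_n\mu_{ij}$. By the Shapley--Folkman lemma \cite{Starr}, $\nu_i=\sum_{j\ge2}x_j$ with each $x_j$ in the convex hull of $S_n\mu_{ij}$, and with $x_j\in S_n\mu_{ij}$ for all but at most $n$ exceptional $j$. Some vector $\zeta_i$ occurs at least $(e-1-n)/(h+1)^n$ times among the non-exceptional $x_j$. Permute the coordinates so that it is decreasing.

Let $\gamma$ be the sum of $\mu_{ij}-x_j$ over the exceptional $j$. It is integral and of size $O(1)$, and it is a non-negative combination of simple roots. So it is a sum of $O(1)$ simple roots. Replace each exceptional $x_j$ by $\mu_{ij}$. Account for each simple root in $\gamma$ by a pair of indices with $x_j=\zeta_i$. As $e$ is large, $r$ further such indices remain.
\end{proof}

We also regard $\{1\}$ as a block, with $\lambda_{\{1\}}=\lambda_i$. Put $\delta=2\delta_0=8/(pr)$. For each $i$ choose centres $y_J$ with $v(y_J)=v(y_J-y_{J'})=\delta$ for $J\neq J'$. Put $z_{ij}=y_J$ if $J=\{j\}$. For a pair $J$, take the two legs to be $y_J$ and $y_J+\varepsilon$, where $\varepsilon\neq0$ will be very small.

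The constant term of $Q_i$ has valuation $1-m\delta=1-O(1/r)$. By \eqref{Qcoeff}, the Newton polygon of $Q_i$ is a segment with no other coefficient on it. As $p\nmid r$, the roots of $Q_i$ and their differences all have valuation $(1-m\delta)/r$, which lies in $[\frac1{2r},\frac1r]$. Two legs with the same $p$-th power satisfy $v(y-y')>v(y)$, and so must form a pair. Hence Definition~\ref{admissible}(1) holds.

Consider the disjoint closed discs
$$
\D_0=\Big\{v(u)\ge\frac1{4hr}\Big\},\qquad \D_{\{1\}}=\{v(u-y_{\{1\}})\ge2\delta\},\qquad \D_J=\Big\{v(u-y_J)\ge\frac1p\Big\}
$$
for $J\neq\{1\}$. Let $\partial\D$ denote the circle on which equality holds. The roots of $Q_i$ lie in the interior of $\D_0$. The smaller disc $\D'=\{v(u)\ge8/r\}$ contains no leg, and $u\mapsto u^p$ maps $\D_0$ and every $\D_J$ into $\D'$. Put
$$
\Delta_i^{\rm out}=\prod_J(u-y_J)^{\lambda_J},\qquad \Delta_i=\Delta_i^{\rm out}Q_i^{\zeta_i}\equiv u^{\lambda_i+\nu_i}\bmod\varpi .
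$$
Since $\delta H=O(1/r)$, we have the following bounds.
\begin{itemize}
\item On $\D_0$ the diagonal entries of $\Delta_i^{\rm out}$ have constant valuation $O(1/r)$.
\item On $\partial\D_J$ the diagonal entries of $\Delta_i$ have valuation in $[0,O(1/r)]$.
\item On $\partial\D_0$ they have valuation in $[0,\frac14+O(1/r)]$.
\item On $\D'$ the polynomial $Q_i$ has constant valuation $1-m\delta$.
\end{itemize}

\subsection{Local degenerations}
On $\D_J$ write $t=u-y_J$. Fix $b\in\cO$ with $v(b)=\beta$.

\begin{lemma}\label{local}
For each block $J$ there is $X_J\in\Mat_n(L[t])$, invertible away from the legs of $J$, such that $v(X_Jt^{-\lambda_J}-1)\ge\beta-O(1/r)$ on $\partial\D_J$ and the following hold.
\begin{enumerate}
\item If $J\ne\{1\}$, then $X_J\in\GL_n(L[[u-y]])(u-y)^{\mu_y}\GL_n(L)$ at each leg $y$ of $J$.
\item If $J=\{1\}$, then $X_J\in\GL_n(L[[t]])\,t^{\mu_{i1}}F_i(t^p)$ for some $F_i\in\GL_n(L[[x]])$. The coefficients of $F_i^{\pm1}$ in degrees $\le h$ have valuation at least $-O(\beta)$.
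\end{enumerate}
\end{lemma}

\begin{proof}
(1) For a singleton take $X_J=t^{\lambda_J}$. For a pair, the construction takes place in the $2\times2$ block of $\alpha$, and elsewhere $X_J$ equals $(t(t-\varepsilon))^{\zeta_i}$. After removing a scalar we may take $\zeta_i=(s,0)$ with $s\ge1$. Let $q(t)=(2s-1)\int_0^tx^{s-1}(x-\varepsilon)^{s-1}dx$, and put
$$
X_J=\begin{pmatrix}0&b\\-b^{-1}&t\end{pmatrix}\begin{pmatrix}t^s(t-\varepsilon)^s&0\\0&1\end{pmatrix}\begin{pmatrix}1&0\\b^{-1}q(t)&1\end{pmatrix}.
$$
The polynomial $q$ is constant modulo $t^s$ and modulo $(t-\varepsilon)^s$, which gives the condition at the legs. At $\varepsilon=0$ we have $X_J=\left(\begin{smallmatrix}1&b/t\\0&1\end{smallmatrix}\right)t^{(2s-1,1)}$. So the estimate holds for all sufficiently small $\varepsilon$.

(2) Write $\lambda=\lambda_i$ and $\mu=\mu_{i1}$, and use row vectors. We first find $F_0\in\GL_n(\cO[[x]])$ with
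\begin{equation}\label{bigcell}
\cO((t))^n=\cO[[t]]^n\,t^\mu F_0(t^p)\ \oplus\ t^{-1}\cO[t^{-1}]^n\,t^\lambda .
\end{equation}
It suffices to do this modulo $\varpi$. Split both sides according to the exponent $s$ of $t$ modulo $p$. The $s$-th part of \eqref{bigcell} says that the lattice $\F[[x]]^nx^{\lceil(\mu-s)/p\rceil}F_0(x)$ lies in the big cell around $x^{\lceil(\lambda-s)/p\rceil}$. This is an open condition on $F_0$ modulo a power of $x$. It is non-empty by \eqref{ceil} and the closure relations for Schubert cells. By irreducibility, all $p$ conditions can be met at once.

For each $l$, \eqref{bigcell} gives a unique element of the first summand that is congruent to the $l$-th row of $t^\lambda$ modulo the second. These elements form a basis of the first summand, and by uniqueness each is homogeneous for the grading modulo $p$. Thus
$$
t^\mu F_0(t^p)\in\GL_n(\cO[[t]])\,t^\lambda T_0(t^p),
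$$
where $x^j$ occurs in the $(l,l')$ entry of $T_0(x)-1$ only if $-hp\le pj+\lambda_l-\lambda_{l'}<0$.

Write $\lambda_l=pq_l+s_l$ with $0\le s_l<p$, and put $\theta_l=nq_l+\#\{l':s_{l'}<s_l\}$. Then $pj+\lambda_l-\lambda_{l'}<0$ implies $nj+\theta_l-\theta_{l'}<0$. Hence $T(x)=b^{-\theta}T_0(x/b^n)b^\theta$ is congruent to $1$ modulo $b$. Take
$$
F_i(x)=F_0(x/b^n)\,b^\theta,\qquad X_J=t^\lambda T(t^p).
$$
Substituting $t/b^{n/p}$ for $t$ shows that $X_J$ lies in the required coset. The polynomial $\det X_J$ has degree $|\lambda|$ and vanishes to order $|\mu|=|\lambda|$ at $t=0$, so it has no other zero. On $\partial\D_J$ we have $v(X_Jt^{-\lambda}-1)\ge\beta-2\delta hp$. The bound on $F_i^{\pm1}$ holds because $\theta=O(1)$.
\end{proof}

\subsection{Controlling horizontal sections}
Let $\mathcal U$ be the set of tuples $U=(U_i)$ of analytic matrices on $\D_0$ with $v(U_i-1)\ge\beta/2$. We attach to $U\in\mathcal U$ a candidate for the horizontal frame. Fix $i$, and put $y=z_{i+1,1}$, $F=F_{i+1}$ and $x=u-y^p$.

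First we choose a lift $G_i\in\GL_n(\cO[[u]])$ of $\overline G_i$, independently of $U$. Start from any lift $G$, and take $b_0$ with $v(b_0)=\beta/4$. Each lower right principal minor of $F(0)G(y^p)(1+b_0X)$ is a polynomial in the entries of $X$ whose Gauss valuation is $O(\beta)$. Choose $X\in\Mat_n(\cO)$ at which all $n$ minors attain their Gauss valuations, and put $G_i=G(1+b_0X)$. Changing $1+b_0X$ by a matrix of valuation at least $\beta/2$ then multiplies each minor by a principal unit.

\begin{construction}\label{source}
Let $M_i=G_iU_i\Delta_i^{\rm out}$, and view $T=F(x)M_i$ as a matrix over $L[x]/x^{h+1}$. By the choice of $G_i$ we can write $T=T_+T_-$, with $T_+$ upper triangular and $T_-$ lower unipotent. The coefficients of $T^{\pm1}$ and $T_-^{\pm1}$ have valuation at least $-O(\beta)$. Put
$$
\Xi=T^{-1}T'+\operatorname{diag}(\zeta_i)\,Q_i'/Q_i .
$$
Let $S_i$ be the strictly lower triangular polynomial matrix of degree $<h$ with
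$$
S_i\equiv-Q_i\,T_-^{-1}\big(T_-\Xi T_-^{-1}\big)_{\rm low}T_-\mod x^h,
$$
where ``low'' denotes the strictly lower triangular part. Define $V_i$ by
\begin{equation}\label{V}
V_i'=Q_i^{-\zeta_i}(S_i/Q_i)Q_i^{\zeta_i}\,V_i,\qquad V_i(0)=1 .
\end{equation}
Finally, on $\D_0$ put $\widetilde Y_i=M_iQ_i^{\zeta_i}V_i$ and $Y_i=\widetilde Y_i\widetilde Y_i(0)^{-1}$.
\end{construction}

\begin{lemma}\label{estimates}
\begin{enumerate}
\item $V_i$ is a lower unipotent polynomial matrix, and the coefficients of $V_i-1$ have valuation at least $1-O(\beta)$.
\item $Y_i$ satisfies Definition~\ref{admissible}(2) at the roots of $Q_i$.
\item $t^{\mu_{i+1,1}}F(t^p)Y_i(y^p+t^p)\in\GL_n(L[[t]])\,t^{\mu_{i+1,1}}\GL_n(L)$.
\item If $u_1,u_2\in\D'$ and $v(u_1-u_2)\ge1$, then $v(Y_i(u_1)Y_i(u_2)^{-1}-1)\ge\frac12$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The Taylor coefficients of $Q_i$ at $y^p$ of order at most $h$ have valuation at least $1-O(1/r)$. So the coefficients of $S_i$ have valuation at least $1-O(\beta)$. For $l>l'$, the $(l,l')$ entry of the matrix in \eqref{V} is $Q_i^{\zeta_{i,l'}-\zeta_{i,l}-1}(S_i)_{ll'}$. This is a polynomial, because $\zeta_i$ is strictly decreasing. Thus $V_i$ is obtained by iterated integration of polynomials of degree $O(r)$. As $p$ is large, no denominators divisible by $p$ appear.

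(2) Let $y'$ be a root of $Q_i$. Integrating \eqref{V} from $y'$ shows that, for $l>l'$, the $(l,l')$ entry of $V_iV_i(y')^{-1}$ is divisible by $(u-y')^{\zeta_{i,l'}-\zeta_{i,l}}$. This gives the claim.

(3) The logarithmic derivative of $F(x)Y_i(y^p+x)$ is $T(\Xi+S_i/Q_i)T^{-1}$ modulo $x^h$. By the choice of $S_i$, this is upper triangular. So, modulo $x^h$, the matrix $F(x)Y_i(y^p+x)$ is an upper triangular matrix times a constant one. Now put $x=t^p$, and use that $\mu_{i+1,1}$ is decreasing and contained in $[0,hp]$.

(4) On $\D'$ we have
$$
Y_i'Y_i^{-1}=M_i'M_i^{-1}+M_i\big(\operatorname{diag}(\zeta_i)Q_i'/Q_i+S_i/Q_i\big)M_i^{-1},
$$
which has valuation at least $-O(\beta)$. Differentiation lowers valuations on $\D'$ by at most $8/r$. Hence $v(Y_i^{(j)}Y_i^{-1})\ge-j\,O(\beta)$ for all $j\geq 1$. In the Taylor expansion of $Y_i(u_1)Y_i(u_2)^{-1}$, the $j$-th term therefore has valuation at least $j(1-O(\beta)-\frac1{p-1})\ge\frac12$.
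\end{proof}

\subsection{Gluing}

\begin{lemma}\label{glue}
Let $\D_j$ be finitely many disjoint closed discs, with centres $y_j$. Let $\Gamma_j$ be analytic matrices on $\partial\D_j$ with $v(\Gamma_j-1)\ge c>0$. Then there is a unique $W=1+\sum_jW_j$ with the following properties:
\begin{itemize}
\item $W_j$ is a series in $(u-y_j)^{-1}$ without constant term, convergent on $\partial\D_j$, with $v(W_j)\ge c$ there;
\item $W\Gamma_j^{-1}$ extends analytically to $\D_j$.
\end{itemize}
Moreover $v(W\Gamma_j^{-1}-1)\ge c$ on $\D_j$.
\end{lemma}

\begin{proof}
For $j'\neq j$, the series $W_{j'}$ is analytic on $\D_j$ with valuation at least $c$. So the second property says that $W_j$ is minus the principal part of $W(\Gamma_j^{-1}-1)$ on $\partial\D_j$. This is a contracting system of equations for the $W_j$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{exists}]
Given $U\in\mathcal U$, form $V$ and $Y$ as in Construction~\ref{source}. Fix $i$, and on $\D_J$ put
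$$
\Sigma_J=\begin{cases}Y_{i-1}(y_J^p+t^p)\,Y_{i-1}(u^p)^{-1}&J=\{1\},\\ Y_{i-1}(y_J^p)\,Y_{i-1}(u^p)^{-1}&J\neq\{1\}.\end{cases}
$$
In both cases the two arguments lie in $\D'$, and their difference has valuation at least $1$. By Lemma~\ref{estimates}(4) we get $v(\Sigma_J-1)\ge\frac12$. In the same way $v(\varphi(Y_{i-1})-1)\ge\frac12$ on $\D_0$. Define
$$
\Gamma_0=\Delta_i\,V_i\,\varphi(Y_{i-1})^{-1}\Delta_i^{-1},\qquad \Gamma_J=\Delta_i\,t^{-\lambda_J}X_J\,\Sigma_J\,\Delta_i^{-1}.
$$
The bounds on $\Delta_i$ give $v(\Gamma_0-1)\ge\frac14-O(1/r)$ on $\partial\D_0$, and $v(\Gamma_J-1)\ge\beta-O(1/r)$ on $\partial\D_J$. Both are at least $3\beta/4$. Let $W_i$ be the matrix given by Lemma~\ref{glue}, and put $\Psi(U)_i=W_i\Gamma_0^{-1}$ on $\D_0$. This defines a map $\Psi:\mathcal U\to\mathcal U$ with $v(\Psi(U)-1)\ge3\beta/4$.

The map $\Psi$ is a contraction. Indeed, its construction and the estimates remain valid when $U$ has coefficients in a Tate algebra $L\langle s\rangle$, and they commute with specialising $s$. Suppose $v(U'-U)=\beta/2+v(c)$ with $c\in\cO$. Apply $\Psi$ to $U+s(U'-U)/c$, and compare the values at $s=0$ and $s=c$. This gives $v(\Psi(U')-\Psi(U))\ge3\beta/4+v(c)$.

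Let $U$ be the fixed point of $\Psi$, and put $A_i=G_iW_i\Delta_i$. Then
\begin{equation}\label{Alocal}
A_i=\widetilde Y_i\,\varphi(Y_{i-1})^{-1}\ \text{ on }\D_0,\qquad A_i=(\text{invertible})\cdot X_J\Sigma_J\ \text{ on }\D_J .
\end{equation}
Thus $W_i\Delta_i$ is analytic on the affine line and meromorphic at infinity, so it is a polynomial. On the unit circle $v(W_i-1)>0$. So this polynomial is integral and reduces to $u^{\lambda_i+\nu_i}$. By \eqref{Alocal}, the matrix $P_iA_i^{-1}$ has no poles in the open unit disc. Its entries lie in the $p$-adic completion of $\cO((u))$, so it is integral. Hence $A$ defines a Breuil--Kisin module with the required reduction.

The first equation in \eqref{Alocal} shows that $Y$ satisfies \eqref{frame}, so $Y$ is the horizontal frame. At the roots of $Q_i$, admissibility is Lemma~\ref{estimates}(2). On $\D_J$ the horizontal frame is $A_i\varphi(Y_{i-1})A_i(0)^{-1}$. Up to an invertible factor on the left and a constant on the right, this equals $X_J$ if $J\neq\{1\}$, and $X_JY_{i-1}(y_J^p+t^p)$ if $J=\{1\}$. Admissibility at the remaining legs therefore follows from Lemma~\ref{local} and Lemma~\ref{estimates}(3).
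\end{proof}

\section{Linkage over ramified fields}\label{linkage}

In this section $K$ and $p$ are arbitrary.

\subsection{The necessary condition}

\begin{proposition}\label{necessary}
If a semisimple $\rhobar$ has a crystalline lift of Hodge type $\mu$, with non-negative weights, then \eqref{cond} holds.
\end{proposition}

For unramified $K$ this is proved in \cite{BGK}. The argument below takes two ideas from there: the use of a Sen-type operator to detect weights modulo $p$, and degeneration to a monomial lattice, which goes back to \cite{CN}. It applies them to the intermediate lattice that underlies the convolution construction of \cite{Bar}.

\begin{proof}
Let $\fM$ be the Breuil--Kisin module of the lift. Fix $i$, put $t=u-\pi_{i1}$, and consider
$$
\fM^\varphi:=\varphi^*\fM_{i-1}\ \subset\ \fN:=\fM_i\cap\fM^\varphi[1/t]\ \subset\ \fM_i .
$$
The module $\fN$ is reflexive, hence free. After inverting $p$, the first inclusion has elementary divisors $t^{\mu_{i1}}$, and the second has elementary divisors $\prod_{j\ge2}(u-\pi_{ij})^{\mu_{ij}}$. A bar denotes reduction modulo $\varpi$.

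\emph{An operator.} Choose $\sigma$ in wild inertia such that $\epsilon=\epsilon_\sigma$ generates $\Z_p(1)$. Let $\mathbf A=A_{\inf}\otimes_{W(k),\iota_i}\cO$ and $\xi=u([\epsilon]-1)/t\in\mathbf A$. Then $\sigma(t)=(1+\xi)t$. The element $[\epsilon]-1$ is a unit multiple of $E\,\varphi^{-1}([\epsilon]-1)$. So (G) gives
$$
(\sigma-1)\fM_i\subset\xi\,(t/E_i)\fM_i\otimes\mathbf A,\qquad(\sigma-1)(t^s\fM^\varphi)\subset\xi\,t^s\fM^\varphi\otimes\mathbf A\quad(s\in\Z).
$$
Now $\mathbf A$ is flat over $\cO[[u]]$, and $(t/E_i)\fM_i\cap\fM^\varphi[1/t]=\fN$. Hence also $(\sigma-1)(t^s\fN)\subset\xi\,t^s\fN\otimes\mathbf A$ for all $s$.

The ring $\mathbf A$ is the completion of a free $\cO[[u]]$-module having $1$ in a basis. Choose an $\cO[[u]]$-linear retraction $\mathbf A\to\cO[[u]]$, and let $\mathcal N$ be its composite with $(\sigma-1)/\xi$. This is an $\cO$-linear endomorphism of $\fM^\varphi[1/t]$ which preserves every $t^s\fM^\varphi$ and every $t^s\fN$.

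Modulo $\varpi$ we have $\xi=\epsilon-1\in u\cO_{C^\flat}$. Also $\sigma$ multiplies a monomial $x\in D(\rhobar)_i$ by $\epsilon^{\deg x}$. Therefore
\begin{equation}\label{eigen}
\mathcal N(x)\in(\deg x+u\F[[u]])\,x .
\end{equation}

\emph{Initial lattices.} Order monomials by degree, breaking ties by a fixed ordering of the summands of $\rhobar$. This order is preserved by $\varphi$. For a lattice $\overline{\mathfrak L}$, let $\ini(\overline{\mathfrak L})$ be the lattice spanned by the smallest monomials occurring in its elements. This operation preserves lengths of quotients and commutes with $\varphi^*$.

Let $x_1,\ldots,x_n$ be the images under $\varphi$ of a monomial basis of $\ini(\overline\fM_{i-1})$. They form a basis of $\ini(\overline\fM{}^\varphi)$, and their degrees are divisible by $p$. Define $\lambda=\lambda_i$ and $\nu=\nu_i$ by requiring that the $u^{-\lambda_l}x_l$ span $\ini(\overline\fN)$ and the $u^{-\lambda_l-\nu_l}x_l$ span $\ini(\overline\fM_i)$. Doing this for all $i$ gives $\rhobar|_{I_K}\cong\tau(w,\lambda+\nu)$ for some $w$. Comparing lengths gives $|\lambda|=|\mu_{i1}|$ and $|\nu|=\sum_{j\ge2}|\mu_{ij}|$.

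Let $\nu'$ be the vector of elementary divisors of $\overline\fN\subset\overline\fM_i$. Divisibility of minors gives $\nu'\le\sum_{j\ge2}\mu_{ij}$. For every $s$ we have $\ini(\overline\fN+u^s\overline\fM_i)\supset\ini(\overline\fN)+u^s\ini(\overline\fM_i)$. Comparing lengths gives $\nu\le\nu'$.

\emph{Counting eigenvalues.} Fix $s\in\Z$ and a large integer $c$. Let $\mathcal Q$ be the direct summand of the finite $\cO$-module $t^{-pc}\fM^\varphi/(\fM^\varphi+t^s\fN)$ on which $\mathcal N+1$ is topologically nilpotent. By \eqref{eigen}, all eigenvalues of $\mathcal N$ on $t^j\fM^\varphi/t^{j+1}\fM^\varphi$ are congruent to $j$. Filtering by the $t^j\fM^\varphi$ gives
$$
\dim_L\mathcal Q[1/p]=nc-\sum_l\Big\lceil\frac{\mu_{i1,l}-s}p\Big\rceil_+ .
$$
By \eqref{eigen} again, $\dim_\F\mathcal Q/\varpi$ counts, up to scalars, the monomials of degree $\equiv-1\bmod p$ which lie in $u^{-pc}\ini(\overline\fM{}^\varphi)$ but not in $\ini(\overline\fM{}^\varphi+u^s\overline\fN)$. The latter lattice contains $\ini(\overline\fM{}^\varphi)+u^s\ini(\overline\fN)$, so
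$$
\dim_\F\mathcal Q/\varpi\le nc-\sum_l\Big\lceil\frac{\lambda_l-s}p\Big\rceil_+ .
$$
Since $\dim_L\mathcal Q[1/p]\le\dim_\F\mathcal Q/\varpi$, we conclude that $\lambda\preceq\mu_{i1}$.
\end{proof}

\section{Applications}\label{apps}

\subsection{Constructing crystalline lifts}
Twisting the irreducible summands of a semisimple $\rhobar$ by independent unramified characters gives a family parametrised by a torus. By a \emph{general twist} we mean a member of a suitable dense open subset of this family. A general twist is separated.

\begin{lemma}\label{companion}
If $\rhobar|_{I_K}\cong\tau(w,\kappa)$, then a general twist of $\rhobar$ has Frobenius matrices $\overline G_iu^{\kappa_i}$ with $\overline G_i\in\GL_n(\overline\F_p[[u]])$.
\end{lemma}

\begin{proof}
The module with Frobenius matrices $w_iu^{\kappa_i}$ is a direct sum of cycles $\varphi(x_l)=u^{c_l}x_{l+1}$. Consider one cycle. Let $s$ be the least positive multiple of $f$ with $\deg x_s\equiv\deg x_0\bmod\Z$, and let $qs$ be the length of the cycle. On inertia, the cycle contributes $q$ copies of an irreducible representation $\rhobar_0$ of $G_K$. It therefore accounts for $q$ summands of $\rhobar$, each an unramified twist of $\rhobar_0$.

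Number the cycle so that $\deg x_0\ge\deg x_{js}$ for all $j$, and put $\hat x_j=u^{\deg x_0-\deg x_{js}}x_{js}$. Replace the last relation by
$$
\varphi(x_{qs-1})=u^{c_{qs-1}}\sum_{j=0}^{q-1}\gamma_j\hat x_j,\qquad\gamma_j\in\overline\F_p,\quad\gamma_0\ne0 .
$$
The new Frobenius matrices have the required form. The operator $u^{-(p^s-1)\deg x_0}\varphi^s$ acts on the $\overline\F_p$-span of the $\hat x_j$ by an arbitrary invertible companion matrix. When its eigenvalues are distinct, the module is the direct sum of the corresponding $q$ unramified twists of $D(\rhobar_0)$. Every sum of $q$ pairwise non-isomorphic twists arises in this way.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Necessity is Proposition~\ref{necessary}. Conversely, assume \eqref{cond}. By Lemma~\ref{companion} and Proposition~\ref{exists}, a general twist of $\rhobar$ is the reduction of an admissible module. It is separated, so by Theorem~\ref{main} it has a crystalline lift of Hodge type $\mu$. By (EG2) the same holds for every twist, and in particular for $\rhobar$.
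\end{proof}

For small weights we obtain a converse to the inequality between the tame inertia polygon and the Hodge polygon (compare \cite{CS}).

\begin{corollary}
Suppose $e_0(n,h)\le e\le hp$, and let $\mu$ be regular with all weights in $[0,h]$. Then a semisimple $\rhobar$ has a crystalline lift of Hodge type $\mu$ if and only if $\rhobar|_{I_K}\cong\tau(w,\kappa)$ for some $w$ and $\kappa$ with $\kappa_i\le\sum_j\mu_{ij}$ for all $i$.
\end{corollary}

\begin{proof}
Condition \eqref{cond} implies this one. Conversely, apply the Shapley--Folkman lemma to $\kappa_i$. After renumbering, it gives $\kappa_i=\lambda_i+\nu_i$ with $\lambda_i\in S_n\mu_{i1}$ and $\nu_i\le\sum_{j\ge2}\mu_{ij}$.
\end{proof}

\subsection{Serre weights}

\begin{proof}[Proof of Theorem~\ref{thmA}]
The statement is invariant under twisting by crystalline characters with weights supported at the embeddings $i1$. So we may assume $\mu_{i1}\subset[0,(n-1)p]$. Necessity is Proposition~\ref{necessary}. Put $e_0(n)=e_0(n,4n)$. If $e\le4np$, sufficiency follows from Theorem~\ref{thmB}.

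Suppose $e>4np$. We construct a lift with monomial Frobenius, that is, an obvious lift in the sense of \cite{GHS}. Group the indices $j\ge2$ into pairs, with at most one left over. Two permutations of $\eta$ can be chosen with sum $(n-1,\ldots,n-1)$, or with sum equal to this vector plus any given root. Hence there is a $\kappa^0$ with the following property. Whenever $\kappa_i-\kappa_i^0$ is a sum of at most $(n-1)(p+1)$ roots, we can write $\kappa_i=\sum_j\nu_{ij}$ with $\nu_{ij}\in S_n\mu_{ij}$.

Choose monomial Frobenius matrices $\dot w_iu^{\kappa_i}$ for $D(\rhobar)$. Rescaling the bases by $u^{\gamma_i}$ adds $p\gamma_{i-1}-w_i^{-1}\gamma_i$ to $\kappa_i$. The hypothesis determines $\det\rhobar|_{I_K}$, and so we can arrange that $|\kappa_i|=|\kappa_i^0|$ for all $i$.

The map $\gamma\mapsto(p\gamma_{i-1}-w_i^{-1}\gamma_i)_i$ is invertible on $f$ copies of the real span of the roots. Write $\kappa-\kappa^0$ as the image of some $\gamma$. By rescaling, we may assume that the coordinates of each $\gamma_i$ in the basis of simple roots lie in $[0,1)$. Then each $\kappa_i-\kappa^0_i$ is a sum of at most $(n-1)(p+1)$ roots.

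Lift $\dot w_i$ to a monomial matrix over $\cO$, and put $A_i=\dot w_i\prod_j(u-\pi_{ij})^{\nu_{ij}}$. The horizontal frame is diagonal. So $\Omega_i$ has simple poles, and its residue at $\pi_{ij}$ has eigenvalues $-\mu_{ij}$. Now (K) gives the lift.
\end{proof}

The criterion in Theorem~\ref{thmA} involves neither Frobenius nor the numbering of the embeddings. So it also confirms two predictions of \cite{GHS} for these fields.

\begin{corollary}
Suppose $e\ge e_0(n)$ and $\rhobar$ is semisimple. The set of Serre weights for which $\rhobar$ has a crystalline lift of type \eqref{serretype} depends only on $\rhobar|_{I_K}$. It does not depend on which embedding above each $\iota_i$ carries the weight $\xi_i+\eta$. \qed
\end{corollary}

\end{document}
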